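\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\den}{den}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\fq}{\mathfrak{q}}

\title[Poincar\'e profiles of locally compact groups]{Poincar\'e profiles of locally compact groups and the thick/thin dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

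\begin{document}

\begin{abstract}
Hume, Mackay and Tessera proved that the separation profile of a connected unimodular Lie group is either at most $r^a$ for some $a<1$ (the group is thin) or at least $r/\log r$ (it is thick). We prove this dichotomy for every compactly generated locally compact group with a closed cocompact solvable subgroup. This covers all connected Lie groups, as they conjectured, and all compactly generated linear algebraic groups over local fields. We characterize the thin groups, algebraically and by a growth condition, among all compactly generated amenable groups; in that class the dichotomy itself fails. We also calculate the Poincar\'e profiles of every thin group with a cocompact amenable subgroup which is unimodular, non-amenable or totally disconnected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The separation profile \cite{BST} and the $L^p$-Poincar\'e profiles \cite{HMT20} measure how well connected the finite pieces of a space can be, and they obstruct coarse embeddings. The main theorem of Hume--Mackay--Tessera \cite[Theorem 1.5]{HMT} says that these profiles divide connected unimodular Lie groups into two widely separated classes, which can be recognized algebraically. Its proof works with the Lie algebra, and the non-unimodular case is left there as a conjecture.

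We show that the dichotomy needs neither a Lie structure, nor connectedness, nor unimodularity. The only feature of connected Lie groups that matters is that they have cocompact solvable subgroups. The main tool is a growth function adapted to the modular function, for which we prove analogues of the theorems of Gromov and Milnor--Wolf.

We fix terminology in \S\ref{ss:back}, state the dichotomy in \S\ref{ss:dich} and give exact profiles in \S\ref{ss:calc}. All groups are locally compact, and $p\in[1,\infty)$.

\subsection{Background}\label{ss:back}
For a function $f$ on the vertices of a finite graph $\Gamma$, let $\nabla f(x)$ be the largest value of $|f(x)-f(y)|$ over neighbours $y$ of $x$. Let $h^p(\Gamma)$ be the infimum of $\|\nabla f\|_p/\|f\|_p$ over non-zero $f$ of mean zero. The \textbf{$L^p$-Poincar\'e profile} of a bounded degree graph $X$ is
\[\Lambda^p_X(r)=\sup\{|\Gamma|\,h^p(\Gamma):\Gamma\subset X,\ |\Gamma|\le r\},\]
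where $|\Gamma|$ counts vertices. We write $f\lesssim g$ if $f(r)\le Cg(Cr+C)+C$ for some $C$, and $f\simeq g$ if also $g\lesssim f$. By \cite{HMT20}, $\Lambda^1_X$ is equivalent to the separation profile, $\Lambda^1_X\lesssim\Lambda^p_X$, and each profile is monotone under coarse embeddings. The profiles of a compactly generated group $G$ are those of any bounded degree graph quasi-isometric to it. Following \cite{HMT}, $G$ is \textbf{analytically thin} if $\Lambda^1_G(r)\lesssim r^a$ for some $a<1$, and \textbf{analytically thick} if $\Lambda^1_G(r)\gtrsim r/\log r$.

\subsection{The dichotomy and its algebraic and geometric forms}\label{ss:dich}

\begin{theorem}\label{thm:dich}
A compactly generated locally compact group with a closed cocompact solvable subgroup is either analytically thin or analytically thick.
\end{theorem}

A closed cocompact subgroup is compactly generated and quasi-isometric to the ambient group, so the alternative is decided by the solvable subgroup. We can in fact recognize thinness among all amenable groups.

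Let $\mu$ be a left Haar measure on $G$. The \textbf{height} is the homomorphism $b:G\to\R$ defined by $\mu(gAg^{-1})=e^{b(g)}\mu(A)$. Let $S$ be a compact symmetric generating neighbourhood of $1$, and put $\lambda=\max_S|b|$. For $K\subset G$, a \textbf{$K$-path} of length $n$ is a sequence $1=g_0,\dots,g_n$ with all $g_{j-1}^{-1}g_j\in K$.

\begin{definition}
Let $\Omega(n)$ be the set of endpoints of $S$-paths of length at most $n$ which stay in $\{b\le0\}$ and end in $\{b\ge-\lambda\}$. The \textbf{horospherical growth} of $G$ is $\gamma(n)=\mu(\Omega(n))$. It is \textbf{polynomial} if it is bounded by a polynomial, and \textbf{exponential} if $\gamma(n)\ge e^{cn}$ for some $c>0$ and all large $n$.
\end{definition}

For unimodular groups $\gamma$ is the usual volume growth. For the affine group of the line it is the growth of a horocycle in the hyperbolic plane, when paths may not enter the horoball, so it is linear.

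\begin{definition}\label{def:thin}
A compactly generated group $G$ is \textbf{algebraically thin} if it has a closed normal subgroup $W\le\ker b$, and a continuous action on a locally finite tree $T$ fixing an end $\xi$, such that:
\begin{enumerate}[(a)]
\item $W$ acts properly on $T$;
\item $Q=G/W$ is a Lie group and $Q/Q^\circ$ is virtually nilpotent;
\item if $b(g)\le0$, then $g$ does not translate towards $\xi$, and $\Ad(g)$ has spectral radius at most $1$ on the Lie algebra of $Q$.
\end{enumerate}
\end{definition}

When $W$ is compact, the action on $T$ may be trivial.

\begin{theorem}\label{thm:amen}
For a compactly generated amenable locally compact group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is analytically thin;
\item $G$ has polynomial horospherical growth;
\item $G$ is algebraically thin.
\end{enumerate}
If $G$ is solvable and these conditions fail, then $G$ has exponential horospherical growth and is analytically thick.
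\end{theorem}

We add three comments.
\begin{enumerate}
\item Amenability is needed in Theorem \ref{thm:amen}, as free groups show. For a group such as $\mathrm{SL}_2(\R)$, Definition \ref{def:thin} is to be tested on a cocompact amenable subgroup.
\item In Theorem \ref{thm:dich}, ``solvable'' cannot be weakened to ``amenable'', or even to ``elementary amenable''. Hume and Mackay \cite[\S4]{HM} give finitely generated, infinitely presented, elementary amenable groups with $\Lambda^1(r)\not\gtrsim\log r$. These are not thick. They are not virtually nilpotent, so by Theorem \ref{thm:amen} they are not thin either.
\item The theorems apply to any connected locally finite graph on which a solvable (respectively amenable) group acts with finitely many orbits: take its closure in the automorphism group.
\end{enumerate}

Theorem \ref{thm:dich} for discrete groups answers \cite[Question 8.3]{HMT}. At the other extreme we obtain \cite[Conjecture 8.1]{HMT}.

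\begin{corollary}\label{cor:lie}
A connected Lie group, unimodular or not, is analytically thin if it satisfies the conditions of \cite[Definition 1.4]{HMT}. Otherwise $\Lambda^p(r)\simeq r/\log r$ for all $p$.
\end{corollary}

\subsection{Exact profiles of thin groups}\label{ss:calc}
One type of space appears that is absent from the connected case. Let $T$ be a regular tree of degree at least $3$ with a distinguished end. Let $\delta:VT\to\Z$ be a Busemann function increasing away from that end, called the \textbf{depth}. Let $P=P_0\rtimes\langle t\rangle$, with projection $\delta:P\to\Z$, where $P_0$ is generated by a compact symmetric identity neighbourhood $\Sigma_0$. Put $\Sigma=\Sigma_0\cup\{t^{\pm1}\}$. The \textbf{fibre product} is the graph
\[T\times_\Z P=\{(v,x)\in VT\times P:\delta(v)=\delta(x)\},\]
in which $(v,x)$ and $(v',x')$ are joined if $d(v,v')\le1$ and $x^{-1}x'\in\Sigma$.

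\begin{theorem}\label{thm:calc}
Let $G$ be a non-compact, compactly generated locally compact group with a closed cocompact amenable subgroup. Suppose that $G$ is unimodular, or non-amenable, or totally disconnected. Then $G$ is analytically thin if and only if it coarsely embeds in some $\HH^m_\R\times\R^k$. In that case there is a group $P$ of polynomial growth of some degree $d$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $G$ is quasi-isometric to $P$, and $\Lambda^p_G(r)\simeq r^{1-1/d}$.
\item $G$ is quasi-isometric to $T\times_\Z P$, and $\Lambda^p_G(r)\simeq r^{1-1/(d+p-1)}$.
\item $G$ is quasi-isometric to $\HH^m_\bbK\times P$ for a rank one symmetric space $\HH^m_\bbK$. With $\kappa=(m+1)\dim_\R\bbK-2$,
\[\Lambda^p_G(r)\simeq\begin{cases}r^{1-1/(d+\max\{p,\kappa\})}&\text{if }p\ne\kappa,\\ r^{1-1/(d+\kappa)}(\log r)^{1/(d+\kappa)}&\text{if }p=\kappa.\end{cases}\]
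\end{enumerate}
Case (c) does not occur if $G$ is totally disconnected.
\end{theorem}

The profiles of the spaces in (a) and (c) are from \cite[Theorem 7]{HMT20} and \cite[Theorem 1.12]{HMT}. What we prove is the classification and the formula in (b).

\begin{corollary}\label{cor:alg}
Let $G=\prod_{i=1}^s\mathbf G_i(k_i)$, where each $\mathbf G_i$ is a linear algebraic group over a local field $k_i$ of any characteristic. Suppose that $G$ is compactly generated and non-compact. Then either $G$ is analytically thin, or $\Lambda^p_G(r)\simeq r/\log r$ for all $p$. If all $k_i$ are non-archimedean, the profiles of $G$ are given by one of
\[r^{1-1/d},\qquad r^{1-1/(d+p-1)},\qquad r/\log r\qquad(d\in\{1,2,\dots\}).\]
\end{corollary}

We do not calculate the exact profiles of the remaining thin groups, those for which $Q$ has exponential growth and which fall outside Theorem \ref{thm:calc}.

\subsection{Comparison with earlier work}
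Besides the unimodular case, \cite{HMT} proves the thick half of Corollary \ref{cor:lie} in full, and the thin half for closed subgroups of products of a Heintze group and a group of polynomial growth. Hume and Mackay \cite{HM25} have since found the critical exponent of the profiles of some Heintze groups. Le Coz and Gournay \cite{LG} proved that a thin finitely generated solvable group is virtually nilpotent. Definition \ref{def:thin} resembles the description of amenable hyperbolic groups by Caprace, Cornulier, Monod and Tessera \cite{CCMT}, which also combines a tree with a Lie group.

Several ideas are borrowed. The $2^n$ products in \S\ref{ss:small} are Milnor's \cite{Mil}. The passage from separators to shallow minors is due to Plotkin--Rao--Smith and Dvo\v r\'ak--Norin \cite{DN16}, and Proposition \ref{prop:upper} is the usual argument with generalized colouring numbers \cite{Zhu}. Random placements of graphs in groups were used by Kalifa \cite{Kal} in the case of polynomial growth.

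\subsection{Plan of the paper}
In \S\ref{s:alg} we relate horospherical growth to algebraic structure, and in \S\ref{s:minors} we relate it to separation. Fibre products are treated in \S\ref{s:fibre}. The results above are deduced in \S\ref{s:end}, and \S\ref{s:q} contains two questions.

\section{Group theoretic results}\label{s:alg}

In this section $G$ is any compactly generated group. Note that
\begin{equation}\label{eq:haar}
\mu(xAy^{-1})=e^{b(y)}\mu(A).
\end{equation}
We use Losert's theorem \cite{Los87,Los01}: a compactly generated group $L$ of polynomial growth has a largest compact normal subgroup $V(L)$, and $L/V(L)$ is a Lie group.

\subsection{Basic properties of horospherical growth}
For compact $K\subset G$ and $c\ge0$, let $\Omega(K,c,n)$ be the set of endpoints of $K$-paths of length at most $n$ which stay in $\{b\le c\}$ and end in $\{b\ge-c\}$. A set is \textbf{$U$-separated} if $x^{-1}y\notin U$ for all its distinct elements $x,y$.

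\begin{lemma}\label{lem:basic}
Given $K$, $c$ and an identity neighbourhood $U$, there is $C$ such that for $n\ge 1$ every $U$-separated subset of $\Omega(K,c,n)$ has at most $C\gamma(Cn)$ elements. Consequently:
\begin{enumerate}[(i)]
\item whether $\gamma$ is polynomial, or exponential, does not depend on $S$;
\item each compactly generated closed subgroup of $\ker b$ has growth at most $C\gamma(Cn)$ for some $C$;
\item each discrete quotient of $G$ has growth at most $Cn\gamma(Cn)$ for some $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By packing with a small neighbourhood and enlarging $K$ and $c$, it suffices to bound $\mu(\Omega(K,c,n))$. If $b=0$ all the statements are standard, so choose $t\in S$ with $b(t)=-\lambda<0$. Suppose $K\subset S^k$, and fix $m$ with $m\lambda\ge c+k\lambda$. Given $g\in\Omega(K,c,n)$, walk from $1$ to $t^m$, then along a refinement of the given path to $t^mg$, then by steps $t^{-1}$ until the height lies in $[-\lambda,0]$. This path stays in $\{b\le0\}$, and its last part has bounded length. So $\Omega(K,c,n)\subset\bigcup_{0\le j\le C}t^{-m}\Omega(Cn)t^j$, and \eqref{eq:haar} gives the bound.

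Thus $\Omega(K,c,n)$ is covered by $C\gamma(Cn)$ left translates of any given identity neighbourhood. This gives (i) and (ii). The same walk with $m=n$ shows that $S^n\subset\bigcup_{0\le j\le2n}t^{-n}\Omega(4n)t^j$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:prop}
Let $b,\chi$ be real homomorphisms on a group, such that $b(g)\le0$ implies $\chi(g)\le0$. Then $\chi=\theta b$ for some $\theta\ge0$.
\end{lemma}
\begin{proof}
We may assume that $b(t)<0$ for some $t$. Put $\theta=\chi(t)/b(t)$. Given $g$ and $m\in\Z$, choose $k$ with $b(g^mt^k)\in(b(t),0]$. Then $m(\chi-\theta b)(g)=(\chi-\theta b)(g^mt^k)\le\theta|b(t)|$. Let $m\to\pm\infty$.
\end{proof}

\subsection{The growth of algebraically thin groups}

\begin{lemma}\label{lem:ad}
Let $Q$ be a Lie group with $Q/Q^\circ$ nilpotent. Let $b:Q\to\R$ be a continuous homomorphism such that $\Ad(g)$ has spectral radius at most $1$ whenever $b(g)\le0$. For compact $K\subset Q$ and $c\ge0$ there is $C$ such that $\|\Ad(x)\|\le C(n+1)^{\dim Q}$ whenever $x$ is the endpoint of a $K$-path of length $n$ in $\{b\le c\}$.
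\end{lemma}
\begin{proof}
Recall that a completely reducible real linear group all of whose eigenvalues have modulus $1$ is bounded \cite{CG}.

\textbf{Step 1: Composition factors.} Let $E$ be an irreducible subquotient of the $Q$-module $\fq$. The normal subgroup $\ker b$ acts on $E$ completely reducibly, with eigenvalues of modulus $1$, so it acts boundedly. For $g,h\in Q$ we have $g^mh\in(\ker b)hg^m$. Hence $\|g^mhv\|$ and $\|g^mv\|$ are comparable, uniformly in $m$. So the subspace of vectors with the least exponential growth rate under $g$ is $Q$-invariant, and therefore equals $E$. All eigenvalues of $g$ on $E$ thus have modulus $|\det_Eg|^{1/\dim E}$. By Lemma \ref{lem:prop} this is $e^{\theta b(g)}$ for some $\theta=\theta(E)\ge0$. Rescaling and using \cite{CG} again, we find an inner product on $E$ for which each $g$ is a similarity of ratio $e^{\theta b(g)}$.

\textbf{Step 2: Ordering the factors.} We claim that there is a composition series $0=\fq_0\subset\fq_1\subset\cdots$ whose exponents satisfy $\theta_1\ge\theta_2\ge\cdots$. If $b=0$, take all $\theta_i=0$. Otherwise fix $t$ with $b(t)<0$. Let $\fq^\theta$ be the real subspace corresponding to the eigenvalues of $\Ad(t)$ of modulus at most $e^{\theta b(t)}$. It suffices to show that each $\fq^\theta$ is $Q$-invariant.

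Let $Q^\circ=Z_0\le Z_1\le\cdots$ be the preimage of the upper central series of $Q/Q^\circ$. Since $\fq=\fq^0$ and $[\fq^0,\fq^\theta]\subset\fq^\theta$, the group $Z_0$ preserves $\fq^\theta$. Suppose $Z_j$ does, and let $g\in Z_{j+1}$. Then $t'=gtg^{-1}\in Z_jt$ preserves $\fq^\theta$. Intersect a composition series of $\fq$ with $\fq^\theta$. On each resulting quotient, $t$ and $t'$ are similarities of the same ratio. So the eigenvalues of $t'$ on $\fq^\theta$ have modulus at most $e^{\theta b(t)}$. This means that $\fq^\theta\subset\Ad(g)\fq^\theta$, and equality follows by dimension.

\textbf{Step 3: The estimate.} Write $x=s_1\cdots s_n$ with $s_k\in K$ and $\beta_k=b(s_1\cdots s_k)\le c$. The matrices $\Ad(s_k)$ are block upper triangular. Each block of $\Ad(x)$ is therefore a sum of $O((n+1)^{\dim Q})$ products $\prod_k\Ad(s_k)_{i_{k-1}i_k}$ with $i_0\le\dots\le i_n$. Such a product has at most $\dim Q$ off-diagonal factors, so its norm is at most $C\exp\sum_k\theta_{i_k}b(s_k)$. Finally,
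\[\sum_{k=1}^n\theta_{i_k}b(s_k)=\sum_{k=1}^{n-1}(\theta_{i_k}-\theta_{i_{k+1}})\beta_k+\theta_{i_n}\beta_n\le\theta_1c.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:poly}
An algebraically thin group has polynomial horospherical growth.
\end{proposition}
\begin{proof}
Call a sequence of sets \emph{small} if its $n$th term is covered by polynomially many left translates of a fixed compact set. We must show that $\Omega(n)$ is small.

\textbf{Step 1: Removing the tree.} By Lemma \ref{lem:prop}, the signed translation length of $g$ towards $\xi$ is $\theta b(g)$ for some $\theta\ge0$. Fix a vertex $o$, and $k$ with $d(o,so)\le k$ for $s\in S$. An $S$-path in $\{b\le0\}$ gives a path in $T$ from $o$ which never rises more than $k$ levels above $o$. That path stays among the descendants of the $k$th ancestor of $o$. Points of $\Omega(n)o$ lie at most $\theta\lambda$ levels below $o$, so they lie in a finite set independent of $n$. As $W$ acts properly, the stabilizer $G_o$ meets the preimage of any compact subset of $Q$ in a compact set. Hence it suffices to show that the image of $\Omega(n)$ in $Q$ is small.

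The height $b$ descends to $Q$. We show that $\Omega(K,c,n)\subset Q$, defined using this $b$, is small for all $c$ and all compact symmetric identity neighbourhoods $K$. Paths in $Q$ stay boundedly close to paths in any open subgroup of finite index. So we may assume that $\Gamma=Q/Q^\circ$ is torsion-free nilpotent.

\textbf{Step 2: Reduction to a connected subgroup.} Let $M=Q^\circ\cap\ker b$. It is connected, because $Q^\circ/M$ is trivial or $\R$. Its adjoint eigenvalues have modulus $1$, so it has polynomial growth \cite{Gui}. The group $P=Q/M$ is $\Gamma$ or $\Gamma\times\R$. It is closed and cocompact in a simply connected nilpotent Lie group $\hat P$, to which $b$ extends.

The image of $\Omega(K,c,n)$ in $P$ is covered by polynomially many left translates of the image of $K$. If $g,g'\in\Omega(K,c,n)$ map to the same translate, then $g^{-1}g'k\in M\cap\Omega(K,c',2n+2)$ for some $k\in K^2$, where $c'$ is a constant. So it suffices to prove, for all $K$ and $c$, that $M\cap\Omega(K,c,n)$ has polynomially bounded diameter in a left-invariant Riemannian metric $d_M$ on $M$.

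\textbf{Step 3: Filling a loop.} Let $g_0,\dots,g_n$ be a $K$-path in $\{b\le c\}$ with $g_n\in M$. Its image $p_0,\dots,p_n$ in $P$ is a loop. Interpolate along one-parameter subgroups to get a uniformly Lipschitz loop $\sigma:[0,n]\to\hat P$ in $\{b\le c\}$. Put $\Phi(u,s)=\exp(u\log\sigma(s))$ for $0\le u\le1$. Then $b(\Phi(u,s))=u\,b(\sigma(s))\le c$. The group law of $\hat P$ is polynomial in exponential coordinates, so the Lipschitz constant of $\Phi$ is polynomially bounded in $n$.

Sample $\Phi$ on an $m\times m$ grid, where $m$ is a polynomially bounded multiple of $n$, so that neighbouring samples are at distance at most $1$. Move each sample a bounded distance into $P$. On the side $u=1$ use $p_{\lfloor s\rfloor}$, and on the other three sides use $1$. Label each oriented grid edge by a lift to $Q$ of its increment, chosen in a fixed compact symmetric set $K'$, with opposite orientations receiving inverse labels. On the boundary use the labels $g_{j-1}^{-1}g_j$ and $1$, so that the boundary product is $g_n$.

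The product around each square lies in the compact set $K'^4\cap M$. Decomposing the boundary loop along a comb, we write $g_n$ as a product of $m^2$ elements $xrx^{-1}$. Here $r\in K'^4\cap M$, and $x$ is the product along a grid path of length at most $2m$. Heights are determined in $P$, so $x$ is the endpoint of a $K'$-path of bounded height. Now $d_M(1,xrx^{-1})\le\|\Ad(x)\|\,d_M(1,r)$, and Lemma \ref{lem:ad} finishes the proof.
\end{proof}

\subsection{Groups whose horospherical growth is not exponential}\label{ss:small}
Suppose that $b(g)\le0$, that $K\subset\ker b$ is compact, and that $k_1,k_2,\ldots\in K$. Put $u_j=g^jk_jg^{-j}$. The $2^n$ products
\begin{equation}\label{eq:cube}
u_n^{e_n}\cdots u_1^{e_1}=g^nk_n^{e_n}g^{-1}k_{n-1}^{e_{n-1}}g^{-1}\cdots k_1^{e_1}g^{-1},\qquad e_j\in\{0,1\},
\end{equation}
lie in $\Omega(K\cup\{g^{\pm1}\},0,3n)$. So if they are distinct and $U$-separated for a fixed $U$ and all $n$, then $\gamma$ is exponential by Lemma \ref{lem:basic}.

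Call a subgroup $L$ \textbf{$g$-stable} if $gLg^{-1}\subset L$.

\begin{lemma}\label{lem:milnor}
Suppose that $\gamma$ is not exponential. Let $H$ be a closed subgroup with $[G,G]\le H\le\ker b$, and let $g_1,\dots,g_k\in\{b\le0\}$. Every compact $K\subset H$ lies in a compactly generated open subgroup of $H$ which is $g_i$-stable for all $i$.
\end{lemma}
\begin{proof}
Enlarge $K$ to an identity neighbourhood in $H$ containing all $g_ig_jg_i^{-1}g_j^{-1}$. For $b(g)\le0$, let $L_n=\langle g^jKg^{-j}:0\le j\le n\rangle$. If $L_n=L_{n+1}$ for some $n$, then $L_n$ is $g$-stable. Otherwise choose $k_j\in K$ with $u_j\notin L_{j-1}$ for each $j$. Considering the largest index where two sequences $(e_j)$ differ, we see that the products \eqref{eq:cube} lie in distinct left cosets of the open subgroup $L_0$ of $H$. This is impossible. Thus the smallest $g$-stable subgroup containing any compactly generated open subgroup of $H$ is compactly generated.

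Put $L^0=\langle K\rangle$, and let $L^j$ be the smallest $g_j$-stable subgroup containing $L^{j-1}$. Suppose $i<j$ and $L^{j-1}$ is $g_i$-stable. With $c=g_ig_jg_i^{-1}g_j^{-1}\in L^j$ and $m\geq 0$,
\[g_i(g_j^mL^{j-1}g_j^{-m})g_i^{-1}\subset(cg_j)^mL^{j-1}(cg_j)^{-m}\subset L^j.\]
So $L^j$ is $g_i$-stable too, and $L^k$ is the required subgroup.
\end{proof}

\begin{lemma}\label{lem:hnn}
\begin{enumerate}[(i)]
\item The kernel of a continuous homomorphism $\chi$ of $G$ onto $\R$ is compactly generated.
\item Suppose that $\gamma$ is not exponential, $H=\ker b$ is open, and $b(t)<0$. Every compact $K\subset H$ lies in a $t$-stable compactly generated open subgroup $L$ with $H=\bigcup_{m\ge0}t^{-m}Lt^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The kernel is not open, so $\chi(G^\circ)\ne0$. Hence $\chi$ is non-trivial on some one-parameter subgroup, and $G=\ker\chi\rtimes\R$. Choose a compactly generated open $L\le\ker\chi$ with $S\subset L\R$. The connected group $\R$ normalizes $L$. So $G=L\R$ and $L=\ker\chi$.

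(ii) The discrete group $G/H$ is finitely presented. So we may enlarge $K$, and choose a finite symmetric set $F$, such that $K\cup F$ generates $G$ and the normal closure of $K$ is $H$. Let $u$ be a positive power of $t$ with $b(uf)\le0$ for all $f\in F$. By Lemma \ref{lem:milnor}, choose $L\supset K$ which is stable under $t$ and under each $g\in uF$, and which contains $ugu^{-1}g^{-1}$ for each such $g$.

Put $L_\infty=\bigcup_mt^{-m}Lt^m=\bigcup_mu^{-m}Lu^m$. For $g\in uF$, induction gives $u^mgu^{-m}\in Lg$. Hence $u^{-m}Lu^m$ is $g$-stable, and so is $L_\infty$. As $u$ normalizes $L_\infty$ and $F$ is symmetric, $F$ normalizes $L_\infty$. So $L_\infty$ is normal in $G$ and equals $H$.
\end{proof}

\begin{lemma}\label{lem:lie}
Suppose that $G$ is amenable and $\gamma$ is not exponential. Let $W\le\ker b$ be closed and normal. Suppose that $Q=G/W$ is a Lie group with no non-trivial compact connected normal subgroup, and that $Q/Q^\circ$ is elementary amenable. Then $Q/Q^\circ$ is virtually nilpotent, and $\Ad(g)$ has spectral radius at most $1$ on $\fq$ whenever $b(g)\le0$.
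\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(iii), $Q/Q^\circ$ does not have exponential growth. A finitely generated elementary amenable group with this property is virtually nilpotent \cite{Chou}.

Let $N$ be the nilradical of $Q^\circ$, and $\mathfrak r$ the radical of $\fq$. The maximal torus of $N$ is normal in $Q$, so $N$ is simply connected. By amenability, $\fq/\mathfrak r$ is compact semisimple. Automorphisms permute the finitely many roots of $\mathfrak r$, whose common kernel is $\mathfrak n$, so they act on $\mathfrak r/\mathfrak n$ with finite order. Therefore, if $\Ad(g)$ has an eigenvalue of modulus greater than $1$, it has one on $\mathfrak n$, and then one on $\mathfrak n/[\mathfrak n,\mathfrak n]$.

Suppose this happens with $b(g)\le0$. Replacing $g$ by a power, we find a non-zero continuous homomorphism $\psi:N\to\C$ with $\psi(gxg^{-1})=z\psi(x)$, where $|z|\ge2$. Choose $x\in G$ whose image lies in $N\setminus\ker\psi$, and put $k=gxg^{-1}x^{-1}$. Then $k\in\ker b$ and $\psi(k)\ne0$. Take all $k_j=k$ in \eqref{eq:cube}. The products have $\psi$-values $\psi(k)\sum e_jz^j$, and any two of these differ by at least $|\psi(k)|$. As $N$ is closed, the products are uniformly separated in $G$. This is a contradiction.
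\end{proof}

\begin{proposition}\label{prop:struct}
Suppose that $\gamma$ is not exponential, and that every compactly generated closed subgroup of $H=\ker b$ has polynomial growth. Then $G$ is algebraically thin. Moreover, $W$ and $T$ can be chosen so that $W$ has a compact open subgroup, and either $W$ is compact, or $G$ is quasi-isometric to a fibre product $T\times_\Z Q$ and coarsely embeds in $T\times Q$.
\end{proposition}
\begin{proof}
If $H$ is compactly generated, put $L=H$ and $t=1$. Otherwise $b\ne0$, and $b(G^\circ)=0$ by Lemma \ref{lem:hnn}(i), so $H$ is open. In that case take $t$ and $L$ from Lemma \ref{lem:hnn}(ii). In both cases $H$ is the increasing union of the isomorphic open subgroups $L_m=t^{-m}Lt^m$, which have polynomial growth. In particular $G$ is amenable.

\textbf{Step 1: A commensurability class.} Let $M\le M'$ be compactly generated open subgroups of $H$. If the index is infinite, a ball of radius $n$ in $M'$ meets at least $n$ left cosets of $M$, so the growth degree of $M'$ exceeds that of $M$. Hence the index is finite when $M\cong M'$. Let $\mathcal C$ be the class of open subgroups of $H$ commensurable with $L$. Every compact subset of $H$ lies in some $L_m$. It follows that $\mathcal C$ is invariant under conjugation by $G$, and contains every compactly generated open subgroup of $H$ containing $L$.

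\textbf{Step 2: The subgroup $W$.} We claim that $V(M)=M\cap V(M')$ whenever $M\le M'$ belong to $\mathcal C$. One inclusion is clear. For the other, let $M_0$ be the normal core of $M$ in $M'$. Then $V(M_0)$ is normal in $M'$ and contains $V(M)\cap M_0$. So the image of $V(M)$ in $M'/V(M_0)$ is finite and has finitely many conjugates. By Dietzmann's lemma its normal closure is finite. Thus $V(M)\le V(M')$.

Hence $W=\bigcup_{M\in\mathcal C}V(M)$ is a normal subgroup of $G$ with $W\cap L=V(L)$. It is closed, and $V(L)$ is compact and open in it. The group $H/W$ has the open Lie subgroup $L/V(L)$, and $G/H$ is discrete or $\R$. So $Q=G/W$ is a Lie group. A compact connected normal subgroup of $Q$ lies in $L/V(L)$, so it is trivial. The images of the $L_m$ in $Q/Q^\circ$ are virtually nilpotent by Gromov's theorem, so $Q/Q^\circ$ is elementary amenable. Thus Lemma \ref{lem:lie} applies. If $H$ is compactly generated, then $W$ is compact and the trivial action on a line completes the proof. Assume from now on that it is not.

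\textbf{Step 3: The tree.} For $M,M'\in\mathcal C$ write $[M:M']=[M:M\cap M']/[M':M\cap M']$. Then $\chi(g)=\log[gMg^{-1}:M]$ is a homomorphism on $G$, independent of $M\in\mathcal C$. It vanishes on $H=\bigcup L_m$. If $b(g)<0$, Lemma \ref{lem:hnn}(ii) gives a $g$-stable $M\in\mathcal C$ whose conjugates by powers of $g$ exhaust $H$. Since $M\ne H$, we get $\chi(g)\le-\log2$. By Lemma \ref{lem:prop}, $\chi$ is a positive multiple of $b$, and so $b(G)$ is discrete.

Choose $t$ and $L\in\mathcal C$ again, so that $b(t)<0$ generates $b(G)$. Then $G=H\rtimes\langle t\rangle$ is an ascending HNN extension of $L$. Its Bass--Serre tree $T$ has vertex set $G/L$. Each vertex $gL$ has one parent $gt^{-1}L$, and it has $[L:tLt^{-1}]$ children, a finite number at least $2$. The action is continuous and fixes an end, and $t$ translates away from that end. As $W\cap L$ is compact, $W$ acts properly. So $G$ is algebraically thin, and it acts properly on $T\times Q$. This gives the coarse embedding.

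Subgroups of $Q/Q^\circ$ are finitely generated, so $Q_0=H/W$ is compactly generated. The images of the $L_m$ in $Q_0$ therefore stabilize, which forces $H=LW$. Hence $W$ is transitive on each level of $T$, and $G$ is transitive on the connected graph $T\times_\Z Q$. A subset of $G$ has bounded orbits there exactly when it is relatively compact. By the \v Svarc--Milnor lemma, the orbit map is a quasi-isometry.
\end{proof}

The unimodular case of the next statement goes back to Guivarc'h \cite{Gui}. We include its proof, since the tools are at hand.

\begin{corollary}\label{cor:solv}
A compactly generated solvable group is algebraically thin or has exponential horospherical growth.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:struct}, it suffices to show that a compactly generated solvable group $G$ whose volume growth is not exponential has polynomial growth. Such a group is unimodular by \eqref{eq:haar}. We use induction on the derived length.

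Let $D=\overline{[G,G]}$, and write $G/D\cong\Z^k\times\R^a\times C$ with $C$ compact. Let $G_1$ and $G_2$ be the preimages of $\R^a\times C$ and $C$. Choose a compact $K$ with normal closure $G_1$, and a finite symmetric $F$, such that $K\cup F$ generates $G$. By Lemma \ref{lem:milnor}, $K$ lies in a compactly generated open subgroup of $G_1$ normalized by $F$. That subgroup must be $G_1$. Applying Lemma \ref{lem:hnn}(i) $a$ times shows that $G_2$ is compactly generated, and so is its cocompact subgroup $D$.

By induction $D$ has polynomial growth, hence so does $G_2$. Then $G/V(G_2)$ is a Lie group with no non-trivial compact normal subgroup. By Lemma \ref{lem:lie}, $G$ is algebraically thin, and Proposition \ref{prop:poly} gives polynomial growth.
\end{proof}

\section{Shallow minors and separation}\label{s:minors}

We model $G$ by the following graph $X$. Its vertices form a maximal $S$-separated subset of $G$, and $x,y$ are adjacent if $x^{-1}y\in S^4$. It has bounded degree and is quasi-isometric to $G$. Fix a Borel map $\pi:G\to VX$ with $\pi^{-1}(x)\subset xS$. If $g^{-1}g'\in S^2$, then $\pi(g)$ and $\pi(g')$ are equal or adjacent.

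In this section $G$ is second countable, so that paths can be chosen as Borel functions of their endpoints. This loses nothing. By the Kakutani--Kodaira theorem it can be arranged by dividing by a compact normal subgroup, which changes neither the profiles nor the type of horospherical growth.

\subsection{Minors and drawings}
The \textbf{density} of a finite simple graph is its number of edges divided by its number of vertices. A \textbf{depth-$n$ minor} of $X$ is obtained from a finite subgraph by contracting disjoint connected subgraphs of radius at most $n$, called branch sets. Let $\den_n(X)$ be the supremum of the densities of these minors. We use two results of Dvo\v r\'ak and Norin.
\begin{enumerate}
\item[(DN1)] The finite subgraphs $\Gamma\subset X$ have balanced separators of size $O(|\Gamma|^a)$ for some $a<1$, that is, $X$ is analytically thin, if and only if $\den_n(X)$ is polynomially bounded \cite{DN16}.
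\item[(DN2)] If every subgraph of a finite graph has a balanced separator of size at most $k$, then the graph has treewidth $O(k)$ \cite{DN19}.
\end{enumerate}

\begin{proposition}\label{prop:upper}
There is $C$ such that $\den_n(X)\le C\gamma(Cn)$ for all $n\ge1$.
\end{proposition}
\begin{proof}
A depth-$n$ minor of density $d$ has a subgraph of minimum degree at least $d$. Choose a highest vertex in each branch set of this subgraph. Let $x$ be the lowest of the chosen vertices, and $B$ its branch set. For each neighbouring branch set $B'$, walk from $x$ through $B$ and then through $B'$ to the chosen vertex of $B'$, in at most $4n+1$ steps. Stop at the first vertex $y\in B'$ with $b(y)\ge b(x)$. Then $x^{-1}y\in\Omega(S^4,4\lambda,4n+1)$. This gives at least $d$ elements which are $S$-separated, and Lemma \ref{lem:basic} applies.
\end{proof}

An \textbf{$n$-drawing} of a finite graph in $X$ sends vertices to vertices, and edges to walks of length at most $n$ between the images of their ends. We require only that edges with no common end are sent to disjoint walks. The \textbf{$k$-subdivision} of a graph is obtained by inserting $k$ vertices in each edge.

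\begin{lemma}\label{lem:draw}
\begin{enumerate}[(i)]
\item Let $\Theta$ have no isolated vertices. If its $3$-subdivision has an $n$-drawing, then $\Theta$ is a depth-$3n$ minor of the union of the walks.
\item If a graph of sufficiently large density $d$ has an $n$-drawing in $X$, then $\den_{3n}(X)\ge d^{1/4}/40$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $u\in V\Theta$, let $B_u$ be the union of the walks of the edges at $u$ in the subdivision. These sets are disjoint and have radius at most $n$. For an edge $uv$, the two middle edges give a walk of length at most $2n$ from $B_u$ to $B_v$. It avoids all other sets $B_w$ and all other middle walks. Shorten it to a path meeting $B_u\cup B_v$ only at its ends, and add its interior to $B_u$.

(ii) We show that a graph of large density $d$ contains the $1$-subdivision of a graph of density at least $\sqrt d/10$. Applying this twice and using (i) proves the claim. The argument is a standard one.

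Pass to a bipartite subgraph of minimum degree at least $d/2$, with sides $|A|\ge|B|$. Keep each vertex of $B$ independently with probability $d^{-1/2}$. By the inequalities of Chebyshev and Markov, for some outcome $B'$ we have $|B'|\le4|A|/\sqrt d$, and at least half of the vertices of $A$ have at least $\sqrt d/4$ neighbours in $B'$. Go through these vertices, assigning to each a previously unused pair of its neighbours in $B'$. If this is always possible, the assigned pairs form a graph on $B'$ of density at least $\sqrt d/8$. If not, they contain a complete graph on at least $\sqrt d/4$ vertices.
\end{proof}

\subsection{Amenable groups}

\begin{proposition}\label{prop:amen}
If $G$ is amenable, there is $C$ such that, for all $n\ge1$,
\[\gamma(n)\le Cn^2(1+\den_{3n}(X))^8.\]
\end{proposition}
\begin{proof}
Write $A=\Omega(n)$ and $\gamma=\gamma(n)$. We may assume that $\gamma/n^2$ is large.

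\textbf{Step 1: A F\o lner set in a slab.} The measure $\nu=e^b\mu$ is right-invariant. By amenability there is $F_0$ with $0<\nu(F_0)<\infty$ and $\nu(F_0\cap F_0a^{-1})\ge\nu(F_0)/2$ for all $a\in A$. Put $w=2\lambda+1$ and $F^s=F_0\cap\{s\le b<s+w\}$. Since $|b|\le\lambda$ on $A$,
\[\int_\R\nu(F^s\cap F^sa^{-1})\,ds\ge\frac w4\nu(F_0)=\frac14\int_\R\nu(F^s)\,ds\qquad(a\in A).\]
Integrate over $A$ and choose a suitable $s$. Since $b$ varies by at most $w$ on $F=F^s$, we get $0<\mu(F)<\infty$ and
\begin{equation}\label{eq:folner}
\mu^2\{(x,y)\in F^2:x^{-1}y\in A\}=\int_A\mu(F\cap Fa^{-1})\,d\mu(a)\ge c\gamma\mu(F),
\end{equation}
where $c=e^{-w}/4$. In particular $\mu(F)\ge c\gamma$.

\textbf{Step 2: A random drawing.} For $a\in A$ choose an $S$-path $p_a(0),\dots,p_a(n)=a$ in $\{b\le0\}$. Put
\[m=\left\lfloor\frac{\mu(F)}{(n+1)\sqrt{2\gamma\mu(S)}}\right\rfloor,\]
which is large. Choose $x_1,\dots,x_m\in F$ independently and uniformly for $\mu$. Call $(i,j)$, with $i\ne j$, an \emph{arc} if $a=x_i^{-1}x_j\in A$, and give it the walk $\pi(x_ip_a(\cdot))$. By \eqref{eq:folner}, a pair is an arc with probability at least $c\gamma/\mu(F)$. By \eqref{eq:haar}, the probability that it is an arc whose walk visits a given vertex $z$ is at most
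\[\frac1{\mu(F)^2}\int_A\sum_{k=0}^n\mu(zSp_a(k)^{-1})\,d\mu(a)\le\frac{(n+1)\gamma\mu(S)}{\mu(F)^2}.\]
This is where we use that the paths stay in $\{b\le0\}$.

Discard each arc whose walk meets the walk of an arc with no index in common. Conditionally on its two endpoints, an arc is discarded with probability at most $m^2(n+1)^2\gamma\mu(S)/\mu(F)^2\le1/2$. So for some outcome at least $m(m-1)c\gamma/(2\mu(F))$ arcs remain. They give an $n$-drawing of a graph on $m$ vertices of density at least $c'\sqrt\gamma/n$, with $c'>0$ independent of $n$. Apply Lemma \ref{lem:draw}(ii).
\end{proof}

\subsection{Solvable groups}
The graph just constructed may be enormous compared with $n$, so it gives no bound at a prescribed scale. In a solvable group we can draw a complete graph instead. If $a$ and $a'$ commute, they are joined by the route $a\to aa'=a'a\to a'$, and for random $a,a'$ this route is unlikely to visit any given point. In general, either the commutators are concentrated, and the route can be repaired, or they are spread out, and we pass to the derived subgroup.

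\begin{proposition}\label{prop:clique}
Let $G$ be solvable of derived length at most $\ell\ge1$. If $M\ge4^{\ell+1}n$ and $\gamma(n)\ge2e^{2\lambda}\mu(S)M^{8\ell}$, then the complete graph $K_M$ has a $4^{\ell+1}n$-drawing in $X$.
\end{proposition}
\begin{proof}
Call an $S$-path \emph{low} if it stays in $\{b\le2\lambda\}$. Let $D(R)$ be the set of endpoints of low paths of length at most $R$. Define compact sets
\[A_0=\Omega(n),\qquad A_{i+1}=\{(aa')^{-1}a'a:a,a'\in A_i\}.\]
Then $A_\ell=\{1\}$, and $b=0$ on $A_i$ for $i\ge1$. Also $A_i\subset D(4^in)$. To see this, walk from $aa'$ back to $1$ and on to $a'a$, and translate by $(aa')^{-1}$. The translation raises heights by at most $2\lambda$ at the first stage, and does not change them at later stages.

\textbf{Step 1: Choosing a stage.} Put $R_\ell=0$, $R_i=R_{i+1}+5\cdot4^in$ and $\epsilon_i=\frac12M^{-8(\ell-i)}$. Write $R=R_0+1$, so that $2R\le4^{\ell+1}n\le M$. Call a Borel probability measure $\nu$ on $A_i$ \emph{spread} if
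\[\nu\{a:\pi(ay)=z\}\le\epsilon_i\qquad\text{for all }y\in D(R_i),\ z\in VX.\]
Normalized Haar measure on $A_0$ is spread, because $\mu(zSy^{-1})\le e^{2\lambda}\mu(S)$. The point $A_\ell$ has no spread measure. Fix $i$ such that $A_i$ has a spread measure $\nu$ and $A_{i+1}$ has none.

\textbf{Step 2: Covering the commutators.} Let $\eta$ be the law of $(aa')^{-1}a'a$, where $a,a'$ are independent with law $\nu$. If a Borel set has $\eta$-measure greater than $M^{-2}$, the normalized restriction of $\eta$ to it is not spread. So a greedy choice gives $J\le M^2/\epsilon_{i+1}$ non-empty sets
\[C_j=\{c\in A_{i+1}:\pi(cy_j)=z_j\},\qquad y_j\in D(R_{i+1}),\]
which cover all but $M^{-2}$ of the mass of $\eta$. Pick $c_j\in C_j$, and put $x_j=c_jy_j\in D(4^{i+1}n+R_{i+1})$. Then
\begin{equation}\label{eq:close}
(aa')^{-1}a'a\in C_j\quad\Longrightarrow\quad(aa'x_j)^{-1}(a'ay_j)\in S^2.
\end{equation}

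\textbf{Step 3: The walks.} Fix low paths, of the stated lengths, to the $x_j$, the $y_j$ and the elements of $A_i$. If the commutator of $a,a'$ lies in some $C_j$, take the least such $j$ and project the route
\[a\to aa'\to aa'x_j,\qquad a'ay_j\to a'a\to a'\]
to $X$. By \eqref{eq:close} this is a single walk $w(a,a')$ from $\pi(a)$ to $\pi(a')$. It has at most $2R$ vertices.

For $a\in A_i$, let $Y(a)$ consist of the points on the $2J$ paths $1\to a\to ax_j$ and $1\to a\to ay_j$. Since $b(a)\le0$, we have $Y(a)\subset D(R_i)$. Also $|Y(a)|\le2JR$, and
\[w(a,a')\subset\pi(aY(a'))\cup\pi(a'Y(a)).\]
Condition on $a'$ for the first set, and on $a$ for the second. As $\nu$ is spread, the probability that $w(a,a')$ is defined and visits a given vertex is at most $4JR\epsilon_i\le4RM^{-6}$.

Now choose $a_1,\dots,a_M$ independently with law $\nu$, and send the edge $uv$, for $u<v$, to $w(a_u,a_v)$. Some walk is undefined with probability at most $\binom M2M^{-2}<1/2$. The walks of two edges with no common end are independent, so they meet with probability at most $8R^2M^{-6}$. There are at most $M^4/8$ such pairs, which contribute at most $R^2/M^2\le1/4$ in total. So some outcome is a drawing.
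\end{proof}

\begin{corollary}\label{cor:thick}
A solvable group of exponential horospherical growth is analytically thick.
\end{corollary}
\begin{proof}
For every large even $m$ there is a cubic expander $\Theta$ with $m$ vertices and treewidth at least $cm$, where $c>0$ is absolute (see \cite[\S2]{DN16}). Its $3$-subdivision has $6m$ edges and is a subgraph of $K_{6m}$. Apply Proposition \ref{prop:clique} with $M=6m$ and $n=\lceil C\log m\rceil$, for a suitable constant $C$. By Lemma \ref{lem:draw}(i), $\Theta$ is a minor of a subgraph of $X$ with at most $C'm\log m$ vertices. That subgraph has treewidth at least $cm$. By (DN2), the separation profile of $X$ at $C'm\log m$ is at least $c'm$. As this holds for all large even $m$, we get $\Lambda^1_X(r)\gtrsim r/\log r$.
\end{proof}

\section{Poincar\'e profiles of fibre products}\label{s:fibre}

Here $\preceq$ and $\asymp$ denote inequality and equality up to multiplicative constants. A compactly generated group $P$ of polynomial growth is unimodular. It is quasi-isometric to a connected nilpotent Lie group, and its balls of radius $\rho$ have measure $\asymp\rho^d$ for an integer $d$ \cite{Bre}.

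\begin{theorem}\label{thm:fibre}
If $P=P_0\rtimes\langle t\rangle$ has polynomial growth of degree $d$, then
\[\Lambda^p_{T\times_\Z P}(r)\simeq r^{1-1/(d+p-1)}.\]
\end{theorem}

We first pass to a bounded degree graph. Choose a maximal $\Sigma_0$-separated set $Y_0\subset P_0$. Choose a Borel map $\pi$ from $P$ onto $Y=\bigcup_jt^jY_0$, fixing $Y$, with $\pi^{-1}(y)\subset y\Sigma_0$. Join $\pi(x)$ to $\pi(xs)$ for all $x\in P$ and $s\in\Sigma$. Then $\pi$ is a depth-preserving quasi-isometry onto a bounded degree graph. So $T\times_\Z P$ is quasi-isometric to the graph $Z=\{(v,y)\in VT\times Y:\delta(v)=\delta(y)\}$, in which each coordinate moves by at most $1$ along an edge. Let $q+1$ be the degree of $T$.

Right multiplication by $t^j$ preserves measure and shifts depth by $j$. Comparing with the volume of balls, we see that $\mu(P_0\cap\Sigma^\rho)\asymp\rho^{d-1}$, and that
\begin{equation}\label{eq:slice}
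\text{a ball of radius $\rho$ in $Y$ has $\preceq\rho^{d-1}$ vertices of each depth.}
\end{equation}

\subsection{The upper bound}
We follow the pattern of the product estimate in \cite[\S5.4]{HMT}. Let $\Gamma\subset Z$ have $r$ vertices, with $r$ large, and put $\rho=r^{1/(d+p-1)}$. It suffices to find $f:\Gamma\to[0,1]$ which takes each of the values $0$ and $1$ on $\succeq r$ vertices, and has $\|\nabla f\|_p^p\preceq r\rho^{-p}$. Indeed, then $h^p(\Gamma)\preceq1/\rho$.

Push the counting measure of $\Gamma$ forward to $Y$. As $Y$ is doubling, it is covered by $k$ families of $\rho$-balls, with balls in one family at least $\rho$ apart, where $k$ is independent of $\rho$. Suppose that each ball has mass less than $r/3k$. Then some family splits into two parts $A,A'$ of mass at least $r/3k$ each, and we take $f(v,y)=\min\{1,d(y,A)/\rho\}$.

Otherwise some ball $B$ has mass at least $r/3k$. Project the part of $\Gamma$ over $B$ to $T$. By \eqref{eq:slice}, each vertex of $T$ receives mass $\preceq\rho^{d-1}=r\rho^{-p}=o(r)$. So some branch $T'$ at a median vertex has mass $\succeq r$, as does its complement. Take
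\[f(v,y)=\mathbf 1_{T'}(v)\max\{0,1-d(y,B)/\rho\}.\]
Then $\nabla f\le1/\rho$, except where $v$ is an end of the edge leaving $T'$ and $d(y,B)\le\rho+1$. By \eqref{eq:slice} there are $\preceq r\rho^{-p}$ such vertices, and $\nabla f\le1$ on them. This proves the upper bound.

\subsection{The lower bound}
For each large integer $\rho$ we construct $\Gamma\subset Z$ with $|\Gamma|\asymp\rho^{d+p-1}$ and $h^p(\Gamma)\succeq1/\rho$. It will be a union of balls (rows) and trees (columns), where every row has a large intersection with every column.

\textbf{The ball.} Let $B\subset Y$ be the ball of radius $2\rho$ about $y_0=\pi(t^{3\rho})$. Its depths lie in $[\rho,5\rho]$. The graph $Y$ is doubling, and inherits from $P$ the usual Poincar\'e inequality on balls, with the gradient taken on a dilated ball \cite{CS}. Jerison's chaining argument removes the dilation (\cite{Jer}, \cite[\S9]{HK}). So $h^p(B)\succeq1/\rho$.

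\textbf{The tree.} Choose $k$ with $m=q^k\asymp\rho^{p-1}$, taking $k=0$ if $p=1$. Then $k\le\rho$. Fix $o\in VT$ of depth $0$. Let $T_\rho$ consist of all descendants of $o$ down to depth $k$, together with one path, called a \emph{hair}, from each of the $m$ vertices of depth $k$ down to depth $5\rho$. Then $|T_\rho|\asymp m\rho\asymp\rho^p$. We claim that
\begin{equation}\label{eq:tree}
\sum_{v\in T_\rho}|f(v)-f(o)|^p\preceq\rho^p\sum_{e\in ET_\rho}|df(e)|^p.
\end{equation}
If $e_1,e_2,\dots$ are the edges from $o$ to $v$, then H\"older's inequality gives
\[|f(v)-f(o)|^p\preceq\sum_{j\le k}q^j|df(e_j)|^p+\rho^{p-1}\sum_{j>k}|df(e_j)|^p.\]
An edge at depth $j\le k$ lies above at most $q^{-j}|T_\rho|$ vertices, and an edge in a hair lies above at most $5\rho$. Summing over $v$ gives \eqref{eq:tree}.

\textbf{Vertical paths.} Call a path in $Y$ \emph{vertical} if its successive depths are $0,1,\dots,5\rho$, and its vertex of depth $3\rho$ is within $\rho$ of $y_0$. Such a path has at least $\rho$ vertices in $B$. For $x\in P_0\cap\Sigma^\rho$ the path $j\mapsto\pi(t^{3\rho}xt^{j-3\rho})$ is vertical. By unimodularity, the set of $x$ whose path visits a given vertex has bounded measure. So a vertex set meeting all vertical paths has size $\succeq\rho^{d-1}$. By Menger's theorem for directed graphs, there is a family $I$ of disjoint vertical paths with $|I|\asymp\rho^{d-1}$.

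\textbf{The subgraph.} Pairing each vertex of $B$ with the vertex of equal depth in the $i$th hair gives disjoint copies $B_1,\dots,B_m\subset Z$ of $B$. Pairing $T_\rho$ in the same way with each $c\in I$ gives disjoint copies $T_c\subset Z$ of $T_\rho$. Let $\Gamma$ be the union of all these copies. Then $|\Gamma|\asymp\rho^{d+p-1}$, and $|B_i\cap T_c|\ge\rho$ for all $i$ and $c$.

Given $f:\Gamma\to\R$, put $E=\rho^p\|\nabla f\|_p^p$. The two Poincar\'e inequalities give numbers $\alpha_i,\beta_c$ with
\[\sum_i\sum_{B_i}|f-\alpha_i|^p+\sum_c\sum_{T_c}|f-\beta_c|^p\preceq E.\]
Restricting to the intersections gives $\rho\sum_{i,c}|\alpha_i-\beta_c|^p\preceq E$. Let $\beta$ be the mean of the $\beta_c$. By convexity $\rho|I|\sum_i|\alpha_i-\beta|^p\preceq E$, and then also $\rho m\sum_c|\beta_c-\beta|^p\preceq E$. Since $|B|\asymp\rho|I|$ and $|T_\rho|\asymp\rho m$, we conclude that $\|f-\beta\|_p^p\preceq E$. If $f$ has mean zero, then $\|f\|_p\le2\|f-\beta\|_p$. Hence $h^p(\Gamma)\succeq1/\rho$, and Theorem \ref{thm:fibre} follows.\qed

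\section{Concluding steps}\label{s:end}

\begin{proof}[Proof of Theorems \ref{thm:amen} and \ref{thm:dich}]
The equivalence of (i) and (ii) follows from (DN1) and Propositions \ref{prop:upper} and \ref{prop:amen}. Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:struct} give (ii)$\Rightarrow$(iii), and Proposition \ref{prop:poly} gives the converse. The statement on solvable groups combines Corollaries \ref{cor:solv} and \ref{cor:thick}. Applying it to a cocompact solvable subgroup proves Theorem \ref{thm:dich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
By \cite[Theorems 1.5 and 1.9, Proposition 2.4]{HMT}, only one case remains, and in it we must prove thinness. In that case the solvable radical $R$ is cocompact, and its non-zero weights are positive multiples of a single linear form. (The weights are the logarithms of the moduli of the diagonal entries in a complex triangularization of $\Ad$.) The height of $R$ is the sum of the weights. So each weight is a non-negative multiple of the height, and $R$ satisfies Definition \ref{def:thin} with $W=1$. Apply Theorem \ref{thm:amen}.
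\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calc}]
The spaces $\HH^m_\R\times\R^k$ are thin \cite[Theorem 1.12]{HMT}, and so is any group that coarsely embeds in one. Conversely, let $G$ be thin. It suffices to obtain one of the three quasi-isometry types, together with a coarse embedding in $T\times P$ in case (b). The profiles then come from Theorem \ref{thm:fibre} and the results quoted after Theorem \ref{thm:calc}. The coarse embedding in $\HH^m_\R\times\R^k$ comes from the theorems of Bonk--Schramm \cite{BS} and Assouad \cite{Ass}.

Let $B\le G$ be closed, cocompact and amenable. By Theorem \ref{thm:amen}, Proposition \ref{prop:struct} applies to $B$ and gives $W$ and $Q$. If $Q$ has polynomial growth, we are in case (a) or (b). This happens when $G$ is totally disconnected, since $Q$ is then discrete. If $G$ is amenable and unimodular, it has polynomial growth by Theorem \ref{thm:amen}. So assume that $G$ is not amenable. Dividing by the largest compact normal subgroup of $G^\circ$, we may assume that $G^\circ$ is a Lie group with no non-trivial compact normal subgroup. Let $\mathfrak g$ be its Lie algebra.

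\textbf{Case 1: $G^\circ$ is amenable.} Choose $B$ to contain $G^\circ$, and write $b_B$ for the height of $B$. We claim that $b_B$ does not extend to a continuous homomorphism $G\to\R$. Otherwise $G/B$ carries a non-zero relatively invariant Radon measure, by Weil's criterion \cite[Appendix B]{BHV}. As $G/B$ is compact, this measure is finite and hence invariant. Then $G$ is amenable, a contradiction.

The identity component of $W$ is compact and normal in $G^\circ$, so it is trivial. Hence $\mathfrak g\cong\fq$ as $B$-modules. Let $\chi=\log|\det\Ad_{\mathfrak g}|$, which is defined on $G$. By Lemma \ref{lem:prop}, $\chi|_B=\theta b_B$, and the claim forces $\theta=0$. Together with Definition \ref{def:thin}(c), this shows that all adjoint eigenvalues of $Q$ have modulus $1$. So $Q$ is unimodular and is itself algebraically thin. It has polynomial growth by Proposition \ref{prop:poly}.

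\textbf{Case 2: $G^\circ$ is not amenable.} The closed subgroup $G^\circ$ is thin. By \cite[Theorem 1.9 and Definition 1.4]{HMT}, $\mathfrak g$ is the direct product of a rank one simple ideal $\mathfrak s$ and an amenable ideal. So $G$ preserves $\mathfrak s$. Passing to a subgroup of finite index, we may assume that the resulting map $\phi:G\to\Aut(\mathfrak s)$ has image $\Aut(\mathfrak s)^\circ$. Its kernel $R$ centralizes the analytic subgroup $G_{\mathfrak s}$ of $\mathfrak s$, and $G=G_{\mathfrak s}R$.

Let $AN\le G_{\mathfrak s}$ be the solvable part of an Iwasawa decomposition. It is quasi-isometric to some $\HH^m_\bbK$, and $\phi$ maps it isomorphically onto a closed cocompact subgroup. So $AN\times R$ is closed and cocompact in $G$. The closure $Z$ of $G_{\mathfrak s}\cap R$ is central, and $G/Z\cong\Aut(\mathfrak s)^\circ\times R/Z$. Let $P\le R$ be the preimage of the closure of the image of $B$ in $R/Z$. Then $AN\times P$ is closed, cocompact and amenable, so it has polynomial horospherical growth. Its height restricts to an isomorphism $A\to\R$. The kernel of the height therefore meets $A\times P$ in a closed copy of the compactly generated group $P$. By Lemma \ref{lem:basic}(ii), $P$ has polynomial growth, and we are in case (c).
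\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Embed $\mathbf G_i$ in some $\mathrm{SL}_n$. The orbits of $\mathbf G_i(k_i)$ on the compact space of full flags in $k_i^n$ are locally closed (\cite[Theorem 3.1.3]{Zim}, \cite[\S6]{BZ}). So a minimal non-empty closed invariant set is a single compact orbit. The stabilizer of a flag in it is closed, cocompact and solvable. Thus Theorem \ref{thm:dich} applies to $G$, as does Theorem \ref{thm:calc} when all $k_i$ are non-archimedean.

The group $G$ acts properly on a product of symmetric spaces and locally finite Euclidean buildings. This product has finite Assouad--Nagata dimension \cite{LS}. So $\Lambda^p_G(r)\lesssim r/\log r$ by \cite[Proposition 4.1]{HMT}. In the thick case, $\Lambda^1_G\lesssim\Lambda^p_G$ gives the reverse inequality.
\end{proof}

\section{Questions}\label{s:q}

Proposition \ref{prop:clique} uses only the identity which expresses solvability.

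\begin{question}
Is every compactly generated group which satisfies a law and has exponential horospherical growth analytically thick?
\end{question}

Theorem \ref{thm:fibre} leaves open how the tree interacts with contracted directions in the Lie quotient, as it does in the millefeuille spaces of \cite{CCMT}.

\begin{question}
What are the Poincar\'e profiles of an algebraically thin group when $W$ is non-compact and $Q$ has exponential growth?
\end{question}

\end{document}
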